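# The Doped Two Chain Hubbard Model at Weak Interchain Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lightly doped two chain Hubbard model is solved asymptotically for small interchain hopping $t_\perp$ at any fixed repulsion $U$. Two holes bind, with an energy that is obtained in closed form. The pairs attract one another, however, and the ladder phase separates below a hole density $\rho_c\propto t_\perp^{4/3}|\ln t_\perp|^{2/3}$. For $\rho_c\ll\rho\ll t_\perp$ the ground state is uniform, both the charge gap and the spin gap vanish, and the pair field correlations are not enhanced.

---

The two chain Hubbard model is the simplest system in which doping a spin-gapped insulator appears to produce pairing from repulsion alone. Using the density matrix renormalization group, Noack, White and Scalapino [1] found that at $U=8t$ and $\langle n\rangle=0.875$ the charge gap vanishes, while a spin gap survives for $0.5\lesssim t_\perp/t\lesssim1.7$. Larger calculations have since confirmed the spin-gapped phase at $t_\perp=t$ [2,3]. The lower end of the range is much less well understood. A later study [4] placed it near $t_\perp=0.38t$, but could not determine what happens below this value.

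The analytic work on this question relies on weak coupling renormalization groups [3,5,6], which give a spin gap at generic small $t_\perp$. The exception, found by Balents and Fisher [6], is a gapless phase in an exponentially narrow fan around the line on which the bonding band is half filled. A related analysis near half filling found a continuous transition out of the insulator [7]. These flows reach strong coupling before the spin sector is resolved when $t_\perp$ is far below the Mott gap of a single chain.

Here we treat that regime using a different small parameter, the ratio of the holon velocity to the spinon velocity. For any fixed $U>0$ and $t_\perp\to0$ we obtain three results.

1. Two holes bind, with the energy (10).
2. The ladder phase separates below a hole density $\rho_c\propto t_\perp^{4/3}|\ln t_\perp|^{2/3}$.
3. At each small hole density, the spin gap vanishes on the whole interval (21) of $t_\perp$.

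The derivation is a controlled asymptotic one, built on the standard low energy theory of a single chain. It is not a mathematical proof.

Setting the hopping along the chains to one, we study

$$
H=-\sum_{i,\lambda\sigma}(c^\dagger_{i,\lambda\sigma}c_{i+1,\lambda\sigma}+{\rm h.c.})-t_\perp\sum_{i,\sigma}(c^\dagger_{i,1\sigma}c_{i,2\sigma}+{\rm h.c.})+U\sum_{i,\lambda}n_{i,\lambda\uparrow}n_{i,\lambda\downarrow}.\tag{1}
$$

The number of holes per rung is $\rho=2(1-\langle n\rangle)$. The charge and spin gaps $\Delta_C$ and $\Delta_S$ are defined as in Ref. [1], for an infinite ladder. We write $\ell_\perp=\ln(1/t_\perp)$, and $\sim$ denotes equality up to $U$-dependent constants and powers of $\ell_\perp$.

The calculation starts from the known description of one chain near half filling [8,9]. The spin sector of chain $\lambda$ is a boson $(\phi_\lambda,\theta_\lambda)$ of velocity $v$, with marginally irrelevant backscattering. The holes are spinless, impenetrable holons of mass $M$. Apart from terms acting across the Mott gap, the right and left moving parts of the electron operator are

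$$
R_{\lambda\sigma},\,L_{\lambda\sigma}\ \propto\ \zeta_{\lambda\sigma}\,b^\dagger_\lambda(x)\,e^{\mp i\pi Q_\lambda(x)/2}\,e^{i\sigma(\theta_\lambda\mp\phi_\lambda)/\sqrt2}.\tag{2}
$$

Here $b^\dagger_\lambda$ creates a holon, represented as a hard-core boson, and $Q_\lambda(x)$ counts the holons on chain $\lambda$ to the left of $x$. The $\zeta$ are Klein factors, and $[\phi_\lambda(x),\theta_\lambda(x')]=-i\pi\Theta(x-x')$.

The two spin sectors are equivalent to four Majorana fields $\xi^a_{R,L}$, a singlet $a=0$ and a triplet $a=1,2,3$ [10]. With $\theta=(\theta_1-\theta_2)/\sqrt2$ and $\phi=(\phi_1-\phi_2)/\sqrt2$, we take $\xi^0_{R,L}\propto\cos(\theta\mp\phi)$ and $\xi^3_{R,L}\propto\sin(\theta\mp\phi)$. In terms of $K_a=i\xi^a_R\xi^a_L$, the backscattering is $H_y=2\pi vy\int dx\sum_{a<b}K_aK_b$ with $y>0$. For $N_f$ Majorana fields, $y$ and any masses $m_a$ flow with $\ell=\ln(1/\omega)$ according to

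$$
\frac{dy}{d\ell}=-(N_f-2)y^2,\qquad \frac{dm_a}{d\ell}=-y\sum_{b\ne a}m_b.\tag{3}
$$

The interchain hopping has two effects. The first comes from virtual hops across the Mott gap, which couple the staggered magnetizations and the dimerizations of the chains at order $t_\perp^2$. By Eq. (2), both couplings carry the sign $s(x)=(-1)^{Q_1+Q_2}$. Both are Majorana mass terms [10]. The exchange gives traceless masses, which grow as $\ell^{1/2}$ under Eq. (3). The dimer coupling gives equal masses, which die out as $\ell^{-3/2}$.

The chains are identical and particle-hole symmetric, so the exchange constant is an integral of the square of an operator product coefficient. It therefore keeps, for every $U$, the antiferromagnetic sign that it has at large $U$. The part of the exchange involving $\theta$ and $\phi$ is $\frac12\cos2\phi-\cos2\theta\propto K_3-3K_0$. The mass term is thus $s(x)[m\sum_{a\ge1}K_a-\mu K_0]$, with $\mu\simeq3m>0$. Here $m\propto t_\perp^2\ell_\perp^{1/2}$ is the spin gap of the undoped ladder.

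The second effect is the real hop of a holon across a rung. We order the holons of both chains together, $x_1<x_2<\dots$, and let $\tau^z_j=\pm1$ record the chain of holon $j$. Put $D_j=\sum_{l<j}\tau^z_l$ and choose $\zeta_{1\sigma}\zeta_{2\sigma}=i$. Equation (2) then turns the nonoscillating part of the hopping into

$$
\sum_j\tau_j^-\left[i^{1+D_j}\xi^0_R(x_j)+i^{1-D_j}\xi^0_L(x_j)\right]+{\rm h.c.},\tag{4}
$$

times a constant proportional to $t_\perp$.

Since $i^{D_j}=i^{j-1}\prod_{l<j}\tau^z_l$, the operators $d_j=i^{1+D_j}\tau_j^-$ are Jordan–Wigner fermions. Also $i^{-D_j}=(-1)^{j-1}i^{D_j}$. We define $d_j=(\gamma_j+i\gamma_j')/\sqrt2$ and $\eta^a_\pm=(\xi^a_R\pm\xi^a_L)/\sqrt2$, and make $\gamma_j$ anticommute with $\eta$ by a Klein transformation. The result is

$$
H_{\rm eff}=\sum_j\frac{p_j^2}{2M}-i\!\int\! dx\Big[\eta^0_+(v\partial_x-\mu s)\eta^0_-+\sum_{a\ge1}\eta^a_+(v\partial_x+ms)\eta^a_-\Big]+ig\sum_j\gamma_j\,\eta^0_{(j)}(x_j)+H_y.\tag{5}
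$$

Here $g\propto t_\perp$, and $\eta_{(j)}$ is $\eta_+$ for odd $j$ and $\eta_-$ for even $j$. All Majorana operators have unit anticommutators. We have dropped holon interactions of microscopic range and couplings of a holon to irrelevant spin operators.

Each holon is thus both a kink in the masses and a Majorana resonant level, like that of the two channel Kondo problem [11]. The kinks were found for static vacancies in Ref. [12]. Slow charge solitons coupled to fast Majorana fields were used by Tsvelik [13] to describe a spin-gapped ladder. The results below come from the resonant level term.

The holon velocities will turn out to be $\sim\rho$ or $\sim t_\perp^{4/3}$, far below $v$. We therefore first hold the $x_j$ fixed, and postpone the effect of $y$. Equation (5) is then quadratic.

For a singlet mode varying as $e^{\omega t}$, the vector $u=(\eta^0_+,-\eta^0_-)$ obeys $v\,\partial_xu=(\omega\sigma_x-\mu s\sigma_z)u$ between holons. Eliminating $\gamma_j$ makes $u_2$ jump by $2(\Gamma/\omega)u_1$ at an odd holon, where

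$$
\Gamma=g^2/2v\propto t_\perp^2 .
$$

At an even holon the roles of $u_1$ and $u_2$ are exchanged. Swapping the two components after each holon removes all alternation and leaves two symmetric matrices,

$$
X=\omega\sigma_x-\mu\sigma_z,\qquad S=\begin{pmatrix}2\Gamma/\omega&1\\1&0\end{pmatrix}.\tag{6}
$$

Let $\kappa=(\omega^2+\mu^2)^{1/2}$, let $w$ be the unit vector with $Xw=\kappa w$, and put $r_j=x_{j+1}-x_j$. For an even number $N$ of holons, the Gelfand–Yaglom formula gives the energy relative to the undoped ladder as

$$
E=-\int_0^\infty\frac{d\omega}{2\pi}\ln D,\qquad D=w^TS\,e^{r_{N-1}(X-\kappa)/v}S\cdots e^{r_1(X-\kappa)/v}S\,w.\tag{7}
$$

The triplet adds three such terms with $\Gamma=0$ and $\mu\to m$. The $\gamma'_j$ do not appear, so they can absorb any constraint on the total fermion parity.

The eigenvalues of $S$ are $e^{\alpha}$ and $-e^{-\alpha}$, with $\sinh\alpha=\Gamma/\omega$. The angle $\vartheta$ between the Pauli axes of $S$ and $X$ satisfies

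$$
\kappa\cosh\alpha\,\sin\vartheta=\mu+\Gamma,\qquad \kappa\cosh\alpha\,\cos\vartheta=\omega-\Gamma\mu/\omega.\tag{8}
$$

For two holes a distance $r$ apart, inserting the eigenvectors of $X$ in Eq. (7) gives

$$
D=(\sinh\alpha+\cosh\alpha\cos\vartheta)^2+\cosh^2\!\alpha\,\sin^2\!\vartheta\;e^{-2\kappa r/v}.
$$

Subtracting the energy at $r=\infty$, we obtain the potential

$$
V(r)=-\int_0^\infty\frac{d\omega}{2\pi}\Big\{3\ln\Big[1+\frac{m^2}{\omega^2}e^{-2r\sqrt{\omega^2+m^2}/v}\Big]+\ln\big[1+f^2e^{-2\kappa r/v}\big]\Big\},\qquad f=\frac{\mu+\Gamma}{\omega\,[1+\Gamma/(\kappa+\mu)]}.\tag{9}
$$

This is attractive at all distances. Its slope at small $r$ is $\sim t_\perp^4$, so the bound state has size $\sim t_\perp^{-4/3}$ and zero point energy $\sim t_\perp^{8/3}$. The latter is negligible compared with $V(0)$, and the binding energy is

$$
E_b=\frac{3m}{2}+\int_0^\infty\frac{d\omega}{2\pi}\ln(1+f^2).\tag{10}
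$$

The backscattering gives relative corrections of order $1/\ell_\perp$.

Since $\mu\le\omega f\le\mu+\Gamma$, the binding energy lies between $(3m+\mu)/2$ and $(3m+\mu+\Gamma)/2$. At fixed $U$ we have $\Gamma/m\propto\ell_\perp^{-1/2}$, so $E_b/m\to3$. At large $U$ this limit is approached very slowly, because $\Gamma/m$ carries a factor $U^2$. For $\Gamma\gg m$, Eq. (10) gives $E_b=(\pi/2-\ln2)\Gamma/2\pi\approx0.14\,\Gamma$, and the binding comes from the interchain kinetic energy.

These pairs do not form a dilute gas. Because $\|S\|=e^\alpha$, every static configuration has $E\ge-N\epsilon_\infty$, where $\epsilon_\infty=\int d\omega\,\alpha/2\pi$. The dependence of $\epsilon_\infty$ on the cutoff only shifts the chemical potential. A compact cluster with all $r_j\to0$ costs no triplet energy and has

$$
E_N=-\int_0^\infty\frac{d\omega}{2\pi}\ln\left[e^{N\alpha}\cos^2\frac\vartheta2+e^{-N\alpha}\sin^2\frac\vartheta2\right].\tag{11}
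$$

The logarithm is strictly convex in $N$ and vanishes at $N=0$. Hence $E_N/N$ decreases strictly with $N$, and it tends to $-\epsilon_\infty$. Clusters of any fixed size lie above this limit by $\sim t_\perp^2$ per hole, and gain energy by merging. Only the kinetic energy can stop the collapse.

We therefore turn to densities $m/v\ll\rho\ll t_\perp$. At low frequency the exponentials in Eq. (7) are now close to one. Setting $\omega=i\varepsilon$ and requiring $S$ to have an eigenvalue $e^{ik}$ gives the singlet spectrum $|\varepsilon|=\Gamma/|\sin k|$. The singlet sector thus has a bulk gap $\Gamma$. This is much larger than the holon Fermi energy $E_F=\pi^2\rho^2/2M$, so the singlet sector stays in its ground state $|0\rangle$.

This gap makes the holons on different chains impenetrable too. At $r_j=0$ the wave function obeys a Neumann condition in the chain state $(|12\rangle+|21\rangle)/\sqrt2$, and a Dirichlet condition in the other three states. Since $\tau_j^+\tau_{j+1}^-=id_j^\dagger d_{j+1}$, the projector onto the first state factorizes:

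$$
\tfrac12(\tau_j^+\tau_{j+1}^-+{\rm h.c.})+\tfrac14(1-\tau^z_j\tau^z_{j+1})=\Pi_j\Pi'_j,\qquad \Pi_j=\tfrac12+i\gamma_j\gamma_{j+1},\quad \Pi'_j=\tfrac12+i\gamma'_j\gamma'_{j+1}.\tag{12}
$$

For $\Pi'_j=0$ the wall is hard. For $\Pi'_j=1$, let $H_0$ be the singlet Hamiltonian measured from its ground state, and put $\mathcal K=(MH_0)^{1/2}$. The zero energy solution is $r|0\rangle+e^{-\mathcal Kr}\psi$, and the boundary conditions require $\Pi_j\psi=\psi$ and $\Pi_j\mathcal K\psi=\Pi_j|0\rangle$. At large $r$ the solution becomes $(r+a)|0\rangle$, with

$$
a=\langle0|\Pi_j(\Pi_j\mathcal K\Pi_j)^{-1}\Pi_j|0\rangle .
$$

Neighboring operators $2\Pi_j-1$ anticommute and have equal expectation values, so $|\langle2\Pi_j-1\rangle|\le1/\sqrt2$. Consequently $a$ is positive and finite, of order $(M\Gamma)^{-1/2}\propto1/t_\perp$.

As $\rho a\ll1$, the holons form a single impenetrable gas. Displacing the walls by $a$ against the pressure of this gas gives

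$$
H'=-\frac{\pi^2\rho^3a}{3M}\sum_j\Pi'_j.\tag{13}
$$

This is a uniform Majorana chain. It is gapless, with velocity $v'\sim\rho^2/t_\perp$.

The triplet now sees the average mass $m\bar s$, where $\bar s=\langle s(x)\rangle$. A nonzero $\bar s$ means that the spacings $r_j$ alternate, that is, that the holons are paired. To find $\bar s$ we need the energy density.

In a basis with $S=\sigma_ze^{\alpha\sigma_z}$, we have $X=\kappa(\sigma_z\cos\vartheta+\sigma_x\sin\vartheta)$. Moving the factors $\sigma_z$ to one end of Eq. (7) reverses the $\sigma_x$ term in alternate intervals. For $\Gamma\ll\omega\ll v\rho$ all remaining factors are near the identity, and their exponents may be averaged. Per unit length this gives

$$
\ln D=\Big[\Big(\rho\alpha+\frac\kappa v\cos\vartheta\Big)^2+\Big(\frac{\bar s\kappa}{v}\sin\vartheta\Big)^2\Big]^{1/2}-\frac\kappa v.\tag{14}
$$

Expanding with Eq. (8) for $\omega\gg\mu+\Gamma$, we find the singlet energy density

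$$
-\rho\epsilon_\infty+\frac{(\mu+\Gamma)^2}{4\pi v}\int_{\mu+\Gamma}^{v\rho}d\omega\left[\frac1\omega-\frac{\bar s^2}{\omega+v\rho\Gamma/\omega}\right].\tag{15}
$$

Other frequencies, and fluctuations of $s$ about its mean, give terms without the large logarithm. The first term in brackets is the energy lost by destroying the mass. The second is the part recovered by pairing, and it is cut off at $\omega_0=(v\rho\Gamma)^{1/2}$. For the triplet, $\Gamma=0$ and the second term continues down to $m|\bar s|$.

Adding the kinetic energy, the energy density measured from $-\rho\epsilon_\infty$ is

$$
W=\frac{\pi^2\rho^3}{6M}\,h(\bar s)+A-B\bar s^2.\tag{16}
$$

Here $h(\bar s)$ is the least kinetic energy compatible with $\bar s$, normalized to $h(0)=1$. It is even and convex.

The backscattering is included, to leading logarithmic accuracy, by using the running masses of Eq. (3) inside the integrals. We can also drop $\Gamma$ next to $\mu$. The scales $v\rho$, $m$ and $\omega_0$ correspond to $\ell_\rho=\ln(1/v\rho)$, $\ell_m=2\ell_\perp$ and $\ell_0=(\ell_\rho+\ell_m)/2$.

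While all four fields are active, $y=1/2\ell$ and $m(\ell)^2=G\ell$, where $G\propto t_\perp^4$. Then $\sum_am_a^2=12G\ell$. In the doped system only the triplet remains for $\ell>\ell_0$, so there $y=1/(\ell+\ell_0)$ and $m(\ell)\propto y^2$. Integrating over $\ell$ gives

$$
A=\frac{6G(\ell_m^2-\ell_\rho^2)}{4\pi v},\qquad B\le B_\infty=\frac{6G(\ell_0^2-\ell_\rho^2)+2G\ell_0^2}{4\pi v},\tag{17}
$$

where $B_\infty$ is the limit of $B$ as $\bar s\to0$.

For $\bar s$ of order one, the integral for $B$ stops at $\ell_m$. The singlet supplies three quarters of the integrand of $A$, and its share is never recovered for $\ell_0<\ell<\ell_m$. Hence $A-B\bar s^2\ge3A/8$, however tightly the holons pair.

The energy per hole $W/\rho$ is therefore bounded below by $\pi^2\rho^2/6M+3A/8\rho$, and it equals $\pi^2\rho^2/6M+A/\rho$ at $\bar s=0$. Its minimum lies at a nonzero density $\rho_c$ of order $(MA)^{1/3}$. The minimum value is $\sim t_\perp^{8/3}$, far below the excess energy of the dilute clusters in Eq. (11).

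For $\rho<\rho_c$ the ladder thus separates into an undoped insulator and a liquid of density $\rho_c$. Using $\ell_\rho=\frac43\ell_\perp$ and $m^2=2G\ell_\perp$, we find for the unpaired liquid

$$
\rho_c^3=\frac{3MA}{\pi^2}=\frac{5Mm^2\ell_\perp}{\pi^3v}.\tag{18}
$$

In any case $\rho_c\propto t_\perp^{4/3}\ell_\perp^{2/3}$.

To decide whether the liquid has a spin gap, we need the susceptibility $\chi$ of the impenetrable gas to a field coupled to $Y=\int s\,dx=2\sum_j(-1)^{j-1}x_j+{\rm const}$. On a ring with even $N$, the operator $Y$ changes sign under cyclic relabeling of the holons. It therefore connects the ground state only to zero momentum states with the opposite boundary condition. For free fermions the lowest such state has a hole at the bottom of the Fermi sea, and costs $E_F$. The sum rule $\sum_n(E_n-E_0)|Y_{n0}|^2=2N/M$ then gives

$$
\chi\le\frac{4\rho}{ME_F^2}=\frac{16M}{\pi^4\rho^3}.\tag{19}
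$$

Together with convexity, this implies $h(\bar s)\ge1+c_1\bar s^2$ for a numerical constant $c_1>0$. Since $B_\infty$ is of order $A$, there is a numerical constant $C$ such that $\bar s=0$ is the global minimum of Eq. (16) for $\rho\ge C\rho_c$. The uniform state is stable there, because the convex kinetic term dominates $W$.

Fluctuations of $\bar s$ could still open an exponentially small gap. They are retarded on the scale $E_F$, and can be treated by two-cutoff scaling, as for phonons in a Peierls chain [14]. Above $E_F$ the neutral fields only enhance $\chi$ to $\chi^*=\chi/(1-2\chi B_F)$, where $B_F$ is $B$ integrated down to $E_F$. Below $E_F$ the fluctuations add the interaction $-\frac12\chi^*m^2(\sum_{a\ge1}K_a)^2$. This changes $y$ to $y-\chi^*m^2/2\pi v$, with $y$ and $m$ evaluated at $E_F$.

The flow $m\propto y^2$ gives $B_\infty-B_F=m^2/4\pi vy$. The net coupling is therefore positive, and marginally irrelevant, precisely when

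$$
2\chi B_\infty<1.\tag{20}
$$

This holds for $\rho\ge C\rho_c$. In fact it holds all the way down to the density (18). There Eq. (17) gives $B_\infty/A=13/15$, and Eq. (19) gives $2\chi B_\infty\le416/45\pi^2<0.94$.

No other perturbation opens a gap. Shifting the holon labels by one while reversing $\xi_L$ is a symmetry of the bulk that reverses $s$. The masses $K_a$ and $K'=i\gamma'_R\gamma'_L$ can therefore occur only multiplied by $s(x)$. When $\bar s=0$, this factor oscillates with wave vector $\pi\rho$ and averages out.

There remain marginal operators containing $\gamma'$. Those with one $\gamma'$ come from the dropped irrelevant couplings and have coefficients at most $\sim t_\perp$. The operator $K'\sum_aK_a$ arises because Eq. (13) and the triplet mass both couple to $\bar s$. Its dimensionless coefficient obeys $y'^2\sim(\chi m^2/v)\rho a\sim t_\perp^3/\rho^2$, which vanishes as a power of $t_\perp$ for $\rho\ge\rho_c$.

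Purely chiral operators produce no logarithms. Each of the others contains a right moving and a left moving triplet factor of spin one, as the triplet mass does, and so decays as $y^2$. All of them stay negligible compared with $y$.

The spectrum thus consists of one gapless charge mode, a gapless Majorana triplet and the gapless chain (13), with total central charge $1+\frac32+\frac12=3$. Rewriting the conditions $C\rho_c\le\rho\ll t_\perp$ at fixed small doping, we conclude that

$$
\Delta_S=\Delta_C=0\qquad\text{for}\qquad \rho\ll t_\perp\le c(U)\,\rho^{3/4}|\ln\rho|^{-1/2},\tag{21}
$$

where $c(U)>0$ for every $U>0$.

The pair field correlations follow from the same description. The rung pair operator changes the number of holons by two. In an impenetrable gas such an operator has scaling dimension at least one, and the neutral sectors can only add to this. Throughout the interval (21), to leading order, the pair field correlations therefore decay at least as fast as the $|i-j|^{-2}$ law of the noninteracting ladder.

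These results have a simple interpretation. A holon reverses the sign of the rung exchange felt by the spins beyond it, so two holons are tied by a string. A holon in a dense group, however, gains more energy from hopping across the rungs than one in the rung singlet background. The holes collect until their Fermi pressure stops them, much as in the phase separation of doped antiferromagnets [15]. Once their spacing is smaller than the pair size $\sim t_\perp^{-4/3}$, the exchange averages to zero and the spin gap is lost. Noack, White and Scalapino suggested that overlapping pairs would destroy the spin gap in this way [1]. Equations (18) and (21) make their suggestion quantitative.

Finally, we compare with the weak coupling results. The gapless liquid has the same central charge as the C1S2 phase of Ref. [6], and its lower edge $t_\perp\sim\rho$ scales like the line on which the bonding band is half filled. In place of an exponentially narrow fan, however, it fills an interval whose end points have a diverging ratio as $\rho\to0$. The spin-gapped phase therefore does not extend continuously to $t_\perp=0$ at light doping, in agreement with the numerical inference of Refs. [1,4]. The comparison with their data is only qualitative, since $\langle n\rangle=0.875$ is not asymptotically close to half filling. We also find that, for $t_\perp$ far below the Mott gap, the transition out of the insulator is first order, in contrast with Ref. [7].

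Two questions remain open. First, the unpaired liquid is locally stable down to the density (18), but we have not excluded a first order transition to a paired liquid for $\rho<C\rho_c$. If there is none, the spin gap vanishes at every density $0<\rho\ll t_\perp$ once $t_\perp$ is small. Second, the expansion does not reach $t_\perp\lesssim\rho$, where weak coupling theory predicts that a spin gap reappears.

---

[1] R. M. Noack, S. R. White and D. J. Scalapino, Europhys. Lett. **30**, 163 (1995).

[2] M. Dolfi, B. Bauer, S. Keller and M. Troyer, Phys. Rev. B **92**, 195139 (2015).

[3] Y. Gannot, Y.-F. Jiang and S. A. Kivelson, Phys. Rev. B **102**, 115136 (2020); arXiv:2007.00661.

[4] R. M. Noack, S. R. White and D. J. Scalapino, Physica C **270**, 281 (1996); cond-mat/9601047.

[5] M. Fabrizio, Phys. Rev. B **48**, 15838 (1993); D. V. Khveshchenko and T. M. Rice, *ibid.* **50**, 252 (1994); H. J. Schulz, *ibid.* **53**, R2959 (1996).

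[6] L. Balents and M. P. A. Fisher, Phys. Rev. B **53**, 12133 (1996); cond-mat/9503045.

[7] M. Tsuchiizu, P. Donohue, Y. Suzumura and T. Giamarchi, Eur. Phys. J. B **19**, 185 (2001); cond-mat/0007503.

[8] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); T. Giamarchi, *Quantum Physics in One Dimension* (Oxford, 2004).

[9] F. H. L. Essler and A. M. Tsvelik, Phys. Rev. B **65**, 115117 (2002); K. A. Matveev, A. Furusaki and L. I. Glazman, *ibid.* **76**, 155440 (2007).

[10] D. G. Shelton, A. A. Nersesyan and A. M. Tsvelik, Phys. Rev. B **53**, 8521 (1996).

[11] V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992).

[12] A. O. Gogolin, A. A. Nersesyan, A. M. Tsvelik and L. Yu, Nucl. Phys. B **540**, 705 (1999); cond-mat/9707341.

[13] A. M. Tsvelik, Phys. Rev. B **83**, 104405 (2011); arXiv:1004.5092. For doped chains coupled by exchange alone, see D. G. Shelton and A. M. Tsvelik, *ibid.* **53**, 14036 (1996).

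[14] L. G. Caron and C. Bourbonnais, Phys. Rev. B **29**, 4230 (1984).

[15] V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).
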